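\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\me}{\mathcal E^N}
\newcommand{\mf}{\mathcal F^N}
\newcommand{\md}{\mathcal D^N}
\newcommand{\mk}{\mathcal K}
\newcommand{\mn}{\mathcal N}
\newcommand{\ms}{\mathcal S}
\newcommand{\mq}{\mathcal Q}
\newcommand{\ma}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\en}{\mathsf e_N}
\newcommand{\one}{\mathbf 1}

\title[Sharp conditions for singular mean-field limits]{Mean-field limits: sharp conditions on singular potentials for the passage to pressureless Euler equations}
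\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study which singular potentials admit a quantitative mean-field limit from Newton-type swarming models to pressureless Euler equations. In dimension $d\ge3$, for singularities of order $s<1$, the stability estimate holds if and only if the potential is bounded from below near the origin. For homogeneous singularities of any order $s<d$, $d\ge2$, we find necessary and sufficient conditions, which change at $s=1$ and at the Coulomb exponent $s=d-2$. The main new tool is a kinetic energy modulated at positions given by a multiscale convex clustering of the particles.
\end{abstract}

\maketitle

\section{Introduction}

We consider $N\ge2$ particles in $\R^d$, $d\ge2$, moving according to
\begin{equation}\label{par}
\dot x_i=v_i,\qquad
\e\dot v_i=-\gamma v_i-\nabla V(x_i)-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j)+\frac1N\sum_{j=1}^N\psi(x_i-x_j)(v_j-v_i).
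\end{equation}
Here $\gamma\ge0$, $\nabla V$ is Lipschitz, and $\psi\in\W^{1,\infty}(\R^d)$ is even and nonnegative. The interaction potential is a sum $W=g+W_r$ of even functions with $\nabla W_r\in\W^{1,\infty}(\R^d)$. The singular part $g\in C^\infty(\R^d\setminus\{0\})$ vanishes for $|x|\ge1$ and has \emph{order} $s\in[0,d)$, which means that
\begin{equation}\label{order}
|\nabla^m g(x)|\le C_m|x|^{-s-m}\qquad\mbox{for all }m\ge1.
\end{equation}
A solution of \eqref{par} is always a classical solution without collisions. For $\e=1$ and nearly monokinetic data, the expected limit as $N\to\infty$ is the pressureless Euler system
\begin{equation}\label{euler}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \pa_tu+u\cdot\nabla u=B,
\end{equation}
where
\[
B:=-\gamma u-\nabla V-\nabla W\star\rho+\int_{\R^d}\psi(x-x')(u(x')-u(x))\rho(x')\,dx'.
\]
If also $\e\to0$, one expects the aggregation equation
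\begin{equation}\label{agg}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad B=0.
\end{equation}
Our aim is to find the singular parts $g$ for which \eqref{par} is close to \eqref{euler} in the sense of a weak-strong stability estimate. We take $\e=1$ unless stated otherwise.

\subsection{Monokinetic limits: from regular to singular potentials}
Carrillo and Choi \cite[Theorem 1.1]{CC} proved such an estimate for $g=0$, by combining a discrete modulated kinetic energy with the bounded Lipschitz distance. See \cite{CCT} for a recent Lagrangian approach to alignment models. They also treated the repulsive Coulomb and super-Coulomb Riesz potentials, relying on the commutator estimate of Serfaty \cite{Ser} and on the appendix to that paper by Duerinckx and Serfaty. The commutator estimate has since been extended to Riesz-type kernels of every order $s\in[0,d)$ by Nguyen, Rosenzweig and Serfaty \cite{NRS}, see also \cite{BJW}, and its optimal additive error was obtained in \cite{RS,HRS}. These works use a positive Fourier transform, together with pointwise repulsivity conditions such as $|x||\nabla g|\le Cg$ near the origin.

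No Fourier condition is needed in \cite{CCH} or in the recent work of Nguyen and Serfaty \cite{NS}. Those results concern first-order systems with data controlled at small scales. The second-order results of \cite{HJ,BDJ} concern data which are spread in phase space. Thus they do not decide whether the monokinetic estimate holds for, say, anisotropic potentials $|x|^{-s}\Omega(x/|x|)$, whose Fourier transform may change sign \cite{CS}.

\subsection{Modulated quantities and main ideas}
Let $\rho^N=\frac1N\sum_i\delta_{x_i}$. As in \cite{CC,Ser}, we use
\[
\me:=\frac1{2N}\sum_{i=1}^N|v_i-u(x_i)|^2,\qquad
\mf:=\frac12\iint_{x\ne x'}g(x-x')\,(\rho^N-\rho)(dx)(\rho^N-\rho)(dx').
\]
We compare densities in the truncated Wasserstein distance
\[
d_2^2(\rho^N,\rho):=\inf_\pi\iint\min\{1,|x-x'|^2\}\,\pi(dxdx'),
\]
where $\pi$ runs over the couplings of $\rho^N$ and $\rho$. It metrizes narrow convergence, and the bounded Lipschitz distance is at most $2d_2$. The total error is
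\[
\md:=\me+d_2^2(\rho^N,\rho)+|\mf|.
\]

The growth of $d_2$ is controlled by $\me$, an observation which goes back to Figalli and Kang \cite{FK}. For $s\le d-2$ we show that, up to errors controlled by the transport cost, $\mf$ and the commutator involve only nearby pairs of particles. The difficulty is that the force between such a pair need not be controlled by its energy. We therefore evaluate $u$ at modified positions $y_i$, which coincide for particles in a tight cluster. The internal forces of the cluster then drop out of the commutator.

The points $y_i$ solve a sum-of-norms clustering problem, a device from data analysis \cite{Hoc}. Its fusion property is known for constant weights \cite{Pan}, and localized weights are studied in \cite{DM}. Our weights involve all scales, depend on the local density, and are transported by the fluid.

\subsection{Main results and outline}

\begin{definition}\label{def_sol}
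A pair $(\rho,u)$ is a classical solution of \eqref{euler}, or of \eqref{agg}, on $[0,T]$ with bound $M$ if:
\begin{itemize}
\item[(i)] $\rho\in C([0,T];\mathcal P(\R^d))$, $u\in C^1(\R^d\times[0,T])$ and $\|\rho\|_{L^\infty}+\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}\le M$;
\item[(ii)] $\nabla(g\star\rho)$ is continuous on $\R^d\times[0,T]$, which is automatic if $s<d-1$;
\item[(iii)] the first equation holds in distributions and the second one at every point.
\end{itemize}
\end{definition}

We consider three hypotheses, each with its own additive error $\en$. In each of them $A$ is some positive constant.
\begin{itemize}
\item[(H1)] $d\ge3$, $0<s\le d-2$, $g\ge-A$, and $|x||\nabla g(x)|\le A(g_+(x)+|x|^{-\kappa})$ for some $\kappa\in(0,1)$. Here $\en=0$.
\item[(H2)] $d=2$, $s=0$, and $g(x)\ge g(x')-A$ whenever $0<|x|\le|x'|$. Here $\en=N^{-1}\log N$.
\item[(H3)] $d-2<s<d$, $g(x)\ge A^{-1}|x|^{-s}-A$, and $\hat g(k)\ge A^{-1}|k|^{s-d}$ for $|k|\ge A$. Here $\en=N^{s/d-1}$.
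\end{itemize}
For $d\ge3$ and $0<s<1$, hypothesis (H1) says only that $g$ is bounded from below.

\begin{theorem}\label{thm1}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. Let $(\rho,u)$ be a classical solution of \eqref{euler} on $[0,T]$ with bound $M$. Then every solution of \eqref{par} on $[0,T]$ satisfies
\[
\md(t)\le C\big(\md(0)+\en\big),\qquad 0\le t\le T,
\]
where $C$ depends only on $d,T,M,\gamma,W,\psi$ and $\|\nabla^2V\|_{L^\infty}$.
\end{theorem}

If $\md(0)\to0$, the empirical measure in phase space and its first two velocity moments therefore converge to $\rho\delta_u$, $\rho u$ and $\rho u\otimes u$, by \cite[Section 2.2]{CC}.

\begin{remark}[Rate]
Let $\rho_0$ be supported in a cube. Cutting a Hilbert curve gives $N$ cells of mass $1/N$ with $\sum\operatorname{diam}^d\le C$. Draw the $x_i$ independently, one from each cell with density $N\rho_0$, and put $v_i=u_0(x_i)$. Then $d_2^2\le CN^{-2/d}$ and $\mathbb E\mf\le C/N$. By the lower bound in \eqref{keyb} below, some configuration has $\md(0)\le C(N^{-2/d}+\en)$. Under {\rm(H1)} we obtain $d_2(\rho^N,\rho)\le CN^{-1/d}$ on $[0,T]$, which is the best possible order for $N$ points.
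\end{remark}

Our second result is a converse. It already holds without damping, confinement or alignment.

\begin{definition}
We call $g$ \emph{stable} if, for $W=g$, $\gamma=0$ and $V=\psi=0$, the following holds. For every $M$ there are a constant $C$ and a sequence $\delta_N\to0$ such that
\begin{equation}\label{stable}
\me(t)+d_2^2(\rho^N(t),\rho(t))\le C\md(0)+\delta_N,\qquad 0\le t\le T,
\end{equation}
for all $T\le1$, all classical solutions of \eqref{euler} on $[0,T]$ with bound $M$, and all solutions of \eqref{par} on $[0,T]$.
\end{definition}

Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. A \emph{homogeneous singularity} of exponent $s<d$ is a function $g=\chi g_0$, where $\Omega$ is smooth and even on the unit sphere and
\[
g_0(x)=|x|^{-s}\Omega(x/|x|),\ \ \Omega\not\equiv0\quad(s\ne0),\qquad
g_0(x)=-c_0\log|x|+\Omega(x/|x|),\ \ c_0\in\R\quad(s=0).
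\]

\begin{theorem}\label{thm2}
{\rm(a)} Every stable $g$ is bounded from below. If $d\ge3$ and $g$ has order $s<1$, then $g$ is stable if and only if it is bounded from below.

{\rm(b)} A homogeneous singularity of exponent $s<d$ is stable if and only if all of the following hold:
\begin{itemize}
\item[(i)] $g$ is bounded from below;
\item[(ii)] if $s\ge1$, then $\Omega>0$ everywhere;
\item[(iii)] if $s>d-2$, then $\hat g_0(k)>0$ for every $k\ne0$.
\end{itemize}
In the stable cases described in {\rm(a)} and {\rm(b)}, Theorem \ref{thm1} applies for all $W_r,V,\psi,\gamma$.
\end{theorem}

By (b), the restriction $s<1$ in (a) cannot be relaxed. For example, in $\R^3$ the singularity $(x_1^2+x_2^2+ax_3^2)|x|^{-s-2}$ is stable exactly for $a\ge0$ when $0<s<1$, and exactly for $a>0$ when $s=1$. Theorem \ref{thm1} also covers Morse potentials with arbitrary parameters, and the planar potentials $-\log|x|+ax_1^2/|x|^2$ for all $a\in\R$.

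\begin{remark}[Scope]
The necessity statements concern the estimate \eqref{stable}, whose constants are uniform over solutions with given bounds, as in \cite{CC}. We do not claim that $\rho^N$ fails to converge weakly whenever $g$ is unstable. Outside the two classes in Theorem \ref{thm2}, we do not claim that our sufficient conditions are necessary.
\end{remark}

The same proof gives the small inertia limit. The damping need not be large, in contrast with \cite[Theorem 1.2]{CC}.

\begin{theorem}\label{thm3}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, and let $\gamma>0$ and $0<\e\le1$. Let $(\rho,u)$ be a classical solution of \eqref{agg} on $[0,T]$ with $\pa_tu$ bounded. Then every solution of \eqref{par} on $[0,T]$ satisfies
\[
\sup_{[0,T]}\big(\e\me+d_2^2(\rho^N,\rho)+|\mf|\big)+\int_0^T\me\,dt
\le C\big(\e\me(0)+d_2^2(\rho_0^N,\rho_0)+|\mf(0)|+\e^2+\en\big),
\]
with $C$ independent of $N$ and $\e$.
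\end{theorem}

Theorems \ref{thm1}, \ref{thm3} and \ref{thm2} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}, respectively. Appendix \ref{app} shows that \eqref{par} has a global solution for almost all data when $g$ is bounded from below.

\section{Mean-field limit: sufficiency of the conditions}\label{sec2}

For $N$-tuples we write $\langle w,w'\rangle=\frac1N\sum_iw_i\cdot w_i'$, $\|w\|^2=\langle w,w\rangle$ and $u(x)=(u(x_i))_i$. Differences of positions are abbreviated as $x_{ij}=x_i-x_j$. We set $f=\rho^N-\rho$ and $\tilde w=v-u(x)$, so that $\me=\frac12\|\tilde w\|^2$.

\subsection{Proof of Theorem \ref{thm1}: the energy estimate}
Let $\Phi_t$ be the flow of $u$, so that $\rho(t)=\Phi_t\#\rho_0$. Realize an optimal coupling for $d_2(\rho_0^N,\rho_0)$ by random variables $(x_{i(a)}(0),X_a(0))$ on a probability space with measure $da$. Put
\[
x_a(t)=x_{i(a)}(t),\qquad X_a(t)=\Phi_t(X_a(0)),\qquad P^2(t)=\int\min\{1,|x_a-X_a|^2\}\,da.
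\]
Then $d_2(\rho^N,\rho)\le P$, with equality at $t=0$, and
\begin{equation}\label{dP}
\frac d{dt}P^2\le2P\|\tilde w\|+2MP^2.
\end{equation}

Let $U=g\star\rho$ and $G(x,x')=(u(x)-u(x'))\cdot\nabla g(x-x')$. Since $|G|\le C|x-x'|^{-s}$, we may differentiate $U(\Phi_t(x),t)=\int g(\Phi_t(x)-\Phi_t(x'))\rho_0(x')\,dx'$ under the integral. Together with Definition \ref{def_sol}(ii), this shows that $U$ is $C^1$ and that
\[
\pa_tU+u\cdot\nabla U=\int G(\cdot,x')\rho(x')\,dx',\qquad \frac d{dt}\int U\rho\,dx=\iint G(x,x')\rho(x)\rho(x')\,dxdx'.
\]
Set $E_i=\frac1N\sum_{j\ne i}\nabla g(x_{ij})-\nabla U(x_i)$. We differentiate
$\mf=\frac1{2N^2}\sum_{i\ne j}g(x_{ij})-\frac1N\sum_iU(x_i)+\frac12\int U\rho$
and obtain, for arbitrary points $y_i$,
\begin{equation}\label{dF}
\frac d{dt}\mf=\langle v-u(y),E\rangle+\mk,\qquad
\mk:=\frac12\iint_{x\ne x'}G\,f(dx)f(dx')+\langle u(y)-u(x),E\rangle.
\end{equation}

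The next proposition is the core of the proof. Of the evolution equations, it uses only $\dot x_i=v_i$ and the continuity equation.

\begin{proposition}\label{key}
Under {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, there are Lipschitz curves $y_i(t)$ such that
\begin{gather}
\|y-x\|+\|B(y)-B(x)\|\le CP,\qquad \|\dot y-u(y)\|\le C(\|\tilde w\|+P)\quad\mbox{for a.e. }t,\label{keya}\\
\mf\ge-C_0(P^2+\en),\qquad|\mk|\le C(|\mf|+P^2+\en).\label{keyb}
\end{gather}
The constants depend only on the quantities listed in Theorem \ref{thm1}.
\end{proposition}

Under (H2) and (H3) we will take $y=x$, for which \eqref{keya} is trivial.

\begin{proof}[Proof of Theorem \ref{thm1}]
The velocity equation in \eqref{par} reads $\e\dot v=B(x)-E+R$, with
\[
R_i=-\gamma\tilde w_i+\frac1N\sum_j\psi(x_{ij})(\tilde w_j-\tilde w_i)-\nabla W_r\star f(x_i)+\int\psi(x_i-x')(u(x')-u(x_i))f(dx').
\]
The last two terms test $f$ against bounded Lipschitz functions, so they are $O(P)$. Let $w=v-u(y)$, so that $\|w-\tilde w\|\le CP$. As $\psi$ is even and nonnegative,
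\begin{equation}\label{R}
\langle w,R\rangle\le-\gamma\|w\|^2+C\|w\|P+CP^2.
\end{equation}
By \eqref{keyb},
\begin{equation}\label{H}
H:=\frac\e2\|w\|^2+\mf+(2C_0+1)(P^2+\en)\ \ge\ \frac\e2\|w\|^2+|\mf|+P^2+\en.
\end{equation}
For $\e=1$, equation \eqref{euler} gives
\[
\dot w=-E+R+B(x)-B(y)-(\dot y-u(y))\cdot\nabla u(y).
\]
In $\dot H$ the term $\langle w,E\rangle$ cancels by \eqref{dF}. Now \eqref{dP} and \eqref{keya}--\eqref{H} yield $\dot H\le CH$. Since $\md(t)\le CH(t)$ and $H(0)\le C(\md(0)+\en)$, Gr\"onwall's lemma gives the result.
\end{proof}

\subsection{Potentials up to the Coulomb order: reduction to near pairs}
Let $0\le s\le d-2$. Given points $y_i$, write $y_a=y_{i(a)}$ and
\[
r_a=|x_a-X_a|+|y_a-x_a|,\qquad \bar r_a=\min\{1,r_a\},\qquad \bar P^2=\int\bar r_a^2\,da.
\]
The set of \emph{near pairs} is $\mn=\{(a,b):|X_{ab}|\le4\max\{r_a,r_b\}\}$. Put $h(x)=|x|^{-s-1}\one_{|x|\le2}$. Since $X_a$ has a bounded density and $\int_{|x|\le r}h\le C\min\{1,r\}$, symmetry in $a,b$ gives
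\begin{equation}\label{near}
\iint_\mn\big(1+\max\{\bar r_a,\bar r_b\}h(X_{ab})\big)\,dadb\le C\bar P^2.
\end{equation}
Integrating $\nabla g$ along a circle and then along a ray, we also have
\begin{equation}\label{osc}
|g(x)-g(re_1)|\le C\min\{1,r\}h(x)\qquad\mbox{for }0<|x|\le r.
\end{equation}

Let $\Gamma(x,p)$ denote either $g(x)$ or $p\cdot\nabla g(x)$, with $\Gamma(0,p)=0$. Set $z_a=(x_a,u(y_a))$, $Z_a=(X_a,u(X_a))$ and
\[
\Gamma_{ab}=\Gamma(z_a-z_b)-\Gamma(z_a-Z_b)-\Gamma(Z_a-z_b)+\Gamma(Z_a-Z_b).
\]
Then $\iint\Gamma_{ab}\,dadb$ equals $2\mf$ for the first choice of $\Gamma$, and $2\mk$ for the second.

\begin{lemma}\label{lem_near}
For both choices, and without any sign condition on $g$,
\[
\iint\Gamma_{ab}\,dadb=\iint_\mn\big(\Gamma(z_{ab})-\Gamma(Z_{ab})\big)\,dadb+O(\bar P^2).
\]
The term $\Gamma(Z_{ab})$ may be omitted unless $s=0$ and $\Gamma=g$.
\end{lemma}

\begin{proof}
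We start with the near pairs. We claim that
\begin{equation}\label{cross}
|\Gamma(z_a-Z_b)-\Gamma(Z_{ab})|\le C\bar r_a\big(h(X_{ab})+h(x_a-X_b)\one_{|x_a-X_b|\le3r_a}\big).
\end{equation}
If $|X_{ab}|\ge2r_a$, this is the mean value theorem. Otherwise both $|X_{ab}|$ and $|x_a-X_b|$ are at most $3r_a$. For $\Gamma=g$ we then use \eqref{osc} twice. For $\Gamma=p\cdot\nabla g$ we note that both values of $p$ are $O(\bar r_a)$. This proves \eqref{cross}.

The integral of \eqref{cross} over $\mn$ is $O(\bar P^2)$: use \eqref{near} for the first term, and integrate the second one in $b$. As $\Gamma$ is even, the near pairs give the stated expression. Unless $s=0$ and $\Gamma=g$, we have $|\Gamma(Z_{ab})|\le C|X_{ab}|h(X_{ab})$, so \eqref{near} also gives the last assertion.

For $(a,b)\notin\mn$, we have $\Gamma_{ab}=0$ unless $|X_{ab}|\le2$, and then $r_a,r_b\le1$. Put $\xi_a=(z_a-Z_a)\one_{r_a\le1}$, so that $|\xi_a|\le C\bar r_a$. Since \eqref{order} also holds with $d-2$ in place of $s$, Taylor's formula gives
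\[
\Gamma_{ab}=-\xi_a\cdot K(X_a,X_b)\xi_b+O\big(\max\{\bar r_a,\bar r_b\}^3|X_{ab}|^{-d-1}\big),
\qquad K(x,x'):=\nabla^2\Gamma(x-x',u(x)-u(x')).
\]
The remainder has integral $O(\bar P^2)$ over the complement of $\mn$.

The kernel satisfies $|K|\le C|x-x'|^{-d}$ and $|\nabla K|\le C|x-x'|^{-d-1}$. Its nonzero entries have the form $\pa^2g(x-x')$ or $(u(x)-u(x'))\cdot\nabla\pa^2g(x-x')$. By \eqref{order}, $\widehat{\nabla g}$ is a symbol of order $-1$. Hence these entries are kernels of multipliers of order zero, or of commutators of $u$ with multipliers of order one. For Lipschitz $u$, such commutators are bounded on $L^2$ by the Calder\'on--Coifman--Meyer theorem \cite{CM,Tay}. By Cotlar's inequality \cite[Chapter I, Section 7]{St}, the maximal truncation
\[
K^*\varphi(x)=\sup_{r>0}\Big|\int_{|x-x'|>r}K(x,x')\varphi(x')\,dx'\Big|
\]
is then bounded on $L^2$.

Let $\varphi$ be the density of the image of $\xi_b\,db$ under $b\mapsto X_b$. By Cauchy--Schwarz, $\|\varphi\|_{L^2}^2\le CM\bar P^2$. Therefore
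\[
\Big|\iint_{|X_{ab}|>4r_a}\xi_a\cdot K(X_a,X_b)\xi_b\,dadb\Big|\le\int|\xi_a|K^*\varphi(X_a)\,da\le C\bar P^2.
\]
It remains to remove the pairs with $4r_a<|X_{ab}|\le4r_b$. For them the integrand is at most $Cr_b|X_{ab}|^{1-d}\one_{r_b\le1}$, and integrating first in $a$ gives $C\bar P^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} under {\rm(H2)}]
Take $y=x$, so that $\bar P=P$. Since $G$ is bounded, Lemma \ref{lem_near} and \eqref{near} give $|\mk|\le CP^2$. For a near pair with $x_a\ne x_b$, put $r=6\max\{r_a,r_b\}\ge|x_{ab}|$. By (H2) and \eqref{osc},
\[
g(x_{ab})-g(X_{ab})\ge-A-C\min\{1,r\}h(X_{ab}).
\]
For fixed $a$, the set $\{b:x_b=x_a\}$ has measure $1/N$. Splitting at $|X_{ab}|=N^{-1/2}$ shows that the integral of $|g(X_{ab})|$ over this set is at most $CN^{-1}\log N$. Lemma \ref{lem_near} and \eqref{near} now give the lower bound on $\mf$.
\end{proof}

\subsection{Multiscale clustering of the particles}

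\begin{lemma}\label{lem_cl}
Let $d\ge3$ and $0<\kappa<1$. There are Lipschitz curves $y_i$ satisfying \eqref{keya} and $|y_{ij}|\le C|x_{ij}|$, and numbers $\ell_i(t)$ with $\frac1N\sum_i\ell_i^2\le CP^2$, such that
\begin{equation}\label{flux}
\frac1N\sum_{j:\,0<|x_{ij}|\le r}\frac{|y_{ij}|}{|x_{ij}|^{1+\kappa}}\le C(\ell_i^2+r^2)\qquad\mbox{for all $i$ and }0<r\le1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=d-2-\kappa>0$. The proof has four steps.

\medskip
{\bf Step A.-} \emph{The weights.} Let $\zeta$ be the square of a function in $C_c^\infty(\R^d;[0,1])$ which equals $1$ for $|x|\le e^{MT}+\sqrt d$. A \emph{cell} $Q$ consists of a size $\ell_Q\in\{1,\frac12,\frac14,\dots\}$ and a point $z_Q\in\ell_Q\mathbb Z^d$. We set
\[
\zeta_Q(x,t)=\zeta\Big(\frac{\Phi_t^{-1}(x)-z_Q}{\ell_Q}\Big),\qquad m_Q(t)=\frac1N\sum_i\zeta_Q(x_i(t),t).
\]
For each size $\ell$, the supports have bounded overlap and diameter at most $C\ell$, and each closed ball of radius $\ell$ lies in one of the sets $\{\zeta_Q=1\}$. Moreover,
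\begin{equation}\label{dz}
|\nabla\zeta_Q|\le\frac C{\ell_Q},\qquad\Big|\frac d{dt}\zeta_Q(x_i(t),t)\Big|\le\frac C{\ell_Q}\zeta_Q(x_i)^{1/2}|\tilde w_i|.
\end{equation}

Fix $\Lambda$ so large that the $\ell_Q$-neighbourhood of the support of $\zeta_Q$ always has $\rho$-mass at most $\Lambda\ell_Q^d/2$. Call $Q$ \emph{dense} if $m_Q>\Lambda\ell_Q^d$. A dense cell satisfies $m_Q\le2\int\zeta_Q(x_a)\one_{|x_a-X_a|>\ell_Q}\,da$. Summing over cells and sizes, we find
\begin{equation}\label{dense}
\sum_{Q\ {\rm dense}}\ell_Q^2m_Q\le CP^2.
\end{equation}
Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\Lambda]$ and to $1$ on $[2\Lambda,\infty)$. Define
\[
\omega_{ij}=\sum_{Q\ {\rm dense}}\ell_Q^{1+\beta}\,\frac{\theta(m_Q/\ell_Q^d)}{m_Q}\,\zeta_Q(x_i)\zeta_Q(x_j),\qquad
\bar\omega_i=\frac1N\sum_j\omega_{ij},\qquad \omega_i'=\frac1N\sum_j|\dot\omega_{ij}|.
\]
Since $\zeta_Q(x_j)\le Nm_Q$ and $\beta>0$, the series converges in $C^1([0,T])$. Fix $\vartheta\in[\frac12,1)$ with $(1+\beta)\vartheta>1$. We claim that
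\begin{equation}\label{wts}
\frac1N\sum_k|\omega_{ik}-\omega_{jk}|\le C|x_{ij}|,\qquad\|\bar\omega\|+\|\bar\omega^\vartheta\|\le CP,\qquad\|\omega'\|\le C\|\tilde w\|.
\end{equation}

The first bound follows from \eqref{dz} and $\sum_\ell\ell^\beta<\infty$. For the second one, note that $\bar\omega_i\le C$ and
\[
\bar\omega_i^\vartheta\le\sum_{Q\ {\rm dense}}\ell_Q^{(1+\beta)\vartheta}\zeta_Q(x_i)^{1/2}.
\]
By bounded overlap and \eqref{dense}, the cells of size $\ell$ contribute at most $C\ell^{(1+\beta)\vartheta-1}P$ to the norm, and this is summable.

For the third bound, let $\one_Q$ be the indicator of the support of $\zeta_Q$. From \eqref{dz}, $|\pa_m(\theta(m/\ell^d)/m)|\le Cm^{-2}$ and Cauchy--Schwarz,
\[
\omega_i'\le C\sum_{Q\ {\rm dense}}\ell_Q^\beta\Big(\one_Q(x_i)|\tilde w_i|+\zeta_Q(x_i)m_Q^{-1/2}\|\one_Q(x)\tilde w\|\Big).
\]
As $\|\zeta_Q(x)\|^2\le m_Q$, the cells of size $\ell$ contribute at most $C\ell^\beta\|\tilde w\|$ to the norm. This proves \eqref{wts}.

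\medskip
{\bf Step B.-} \emph{The modified positions.} Let $y$ be the minimizer of the strictly convex function
\[
\frac12\sum_i|y_i-x_i|^2+\frac1{2N}\sum_{i,j}\omega_{ij}|y_i-y_j|.
\]
It is characterized by
\begin{equation}\label{EL}
x_i=y_i+\frac1N\sum_k\omega_{ik}\sigma_{ik},
\end{equation}
where $\sigma_{ik}=-\sigma_{ki}$, $|\sigma_{ik}|\le1$, and $\sigma_{ik}=y_{ik}/|y_{ik}|$ if $y_i\ne y_k$. In particular $|y_i-x_i|\le\bar\omega_i$. Since $s\le d-2$ and $\rho$ is bounded, $\nabla g\star\rho$ is log-Lipschitz, hence $C^\vartheta$. The other terms of $B$ are Lipschitz. Thus \eqref{wts} gives the first estimate in \eqref{keya}.

Subtract the equations \eqref{EL} for $i$ and $j$, multiply by $y_{ij}$, and use the first bound in \eqref{wts}. This gives
\begin{equation}\label{mono}
|y_{ij}|^2+\frac1N\sum_k\omega_{ik}(\sigma_{ik}-\sigma_{jk})\cdot y_{ij}\le C|x_{ij}||y_{ij}|.
\end{equation}
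Every term of the sum is nonnegative, because the subdifferential of the norm is monotone. Hence $|y_{ij}|\le C|x_{ij}|$.

Now let $I$ be a set of indices such that $|x_{ij}|\le2\lambda$ and $\omega_{ij}\ge\omega_*$ for $i,j\in I$. By antisymmetry of $\sigma$,
\[
\sum_{i,j,k\in I}(\sigma_{ik}-\sigma_{jk})\cdot y_{ij}=2|I|\sum_{i,k\in I}\sigma_{ik}\cdot y_i=|I|\sum_{i,k\in I}|y_{ik}|.
\]
Summing \eqref{mono} over $i,j\in I$ therefore shows that
\begin{equation}\label{fuse}
\mbox{either all $y_i$, $i\in I$, coincide, or}\quad\omega_*\frac{|I|}N\le C\lambda.
\end{equation}

\medskip
{\bf Step C.-} \emph{Proof of \eqref{flux}.} Let $\ell_i$ be the largest size of a cell $Q$ such that $\zeta_Q=1$ on $\{|x-x_i|\le\ell_Q\}$ and $m_Q\ge2\Lambda\ell_Q^d$. Such cells exist, since the first condition forces $m_Q\ge1/N$. They are dense, so \eqref{dense} gives $\frac1N\sum_i\ell_i^2\le CP^2$. By maximality,
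\[
\rho^N(\{|x-x_i|\le\lambda\})\le C\lambda^d\qquad\mbox{for all }\lambda\ge\ell_i.
\]
In particular the cell defining $\ell_i$ has $m_Q\le C\ell_i^d$. Hence $\omega_{jk}\ge c\ell_i^{1+\beta-d}=c\ell_i^{-1-\kappa}$ whenever $|x_{ij}|,|x_{ik}|\le\ell_i$. With \eqref{fuse} we obtain
\[
n_i(\lambda):=\frac1N\#\{j:|x_{ij}|\le\lambda,\ y_j\ne y_i\}\le
\begin{cases}C\lambda\ell_i^{1+\kappa},&\lambda\le\ell_i,\\ C\lambda^d,&\lambda>\ell_i.\end{cases}
\]
The left-hand side of \eqref{flux} is at most $C\sum\lambda^{-\kappa}n_i(\lambda)$, summed over dyadic $\lambda<2r$. Because $\kappa<1$, this is at most $C(\ell_i^2+r^{d-\kappa})$, and $d-\kappa>2$.

\medskip
{\bf Step D.-} \emph{The time derivative.} Fix $t$, let $|\tau|M\le\frac12$, and put $\tilde y_i=y_i+\tau u(y_i,t)$. Then $\tilde y_i=\tilde y_j$ exactly when $y_i=y_j$. Set $\tilde\sigma_{ij}=\sigma_{ij}$ in that case and $\tilde\sigma_{ij}=\tilde y_{ij}/|\tilde y_{ij}|$ otherwise, so that $|\tilde\sigma_{ij}-\sigma_{ij}|\le2M|\tau|$. Define
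\[
\tilde x_i=\tilde y_i+\frac1N\sum_k\omega_{ik}(t+\tau)\tilde\sigma_{ik}.
\]
Both $(\tilde x,\tilde y)$ and $(x(t+\tau),y(t+\tau))$ satisfy \eqref{EL} with the weights $\omega(t+\tau)$. By monotonicity, $\|y(t+\tau)-\tilde y\|\le\|x(t+\tau)-\tilde x\|$. Consequently
\[
\|y(t+\tau)-y(t)-\tau u(y)\|\le\|x(t+\tau)-x(t)-\tau u(y)\|+2M|\tau|\|\bar\omega\|+\Big|\int_t^{t+\tau}\|\omega'\|\,dt'\Big|.
\]
Thus $y$ is Lipschitz. Dividing by $|\tau|$, letting $\tau\to0$ and using \eqref{wts} gives the second estimate in \eqref{keya}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} under {\rm(H1)}]
Take $y$ from Lemma \ref{lem_cl}, so that $\bar P\le CP$. Let $S\ge0$ be the integral of $g_+(x_{ab})$ over the near pairs with $x_a\ne x_b$. By Lemma \ref{lem_near}, \eqref{near} and $g\ge-A$,
\[
2\mf=S+O(P^2).
\]
Lemma \ref{lem_near}, (H1) and $|y_{ab}|\le C|x_{ab}|$ also give
\[
|\mk|\le CP^2+CS+C\iint_{\mn\cap\{0<|x_{ab}|\le1\}}\frac{|y_{ab}|}{|x_{ab}|^{1+\kappa}}\,dadb.
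\]
By symmetry it suffices to integrate over $r_b\le r_a$, where $|x_{ab}|\le\min\{1,6r_a\}$. By \eqref{flux}, the integral is at most $C\int(\ell_{i(a)}^2+\bar r_a^2)\,da\le CP^2$. This proves \eqref{keyb}.
\end{proof}

\subsection{Super-Coulomb potentials}
For Riesz potentials, the estimate in this part is known \cite{RS,HRS}. We give a proof which uses only (H3) and \eqref{order}. The selection of a good scale is related to the regularization in \cite{BJW}.

\begin{proof}[Proof of Proposition \ref{key} under {\rm(H3)}]
Take $y=x$ and let $\alpha=(d-s)/2\in(0,1)$. Let $\phi_r$ be the Gaussian with $\hat\phi_r=e^{-r^2|k|^2}$, and write $\nu_r=\nu\star\phi_r$. For a finite measure $\nu\ge0$,
\begin{equation}\label{pairs}
\nu\otimes\nu(|x-x'|\le2r)\le Cr^d\|\nu_r\|_{L^2}^2\le C'\,\nu\otimes\nu(|x-x'|\le r).
\end{equation}
The first bound holds because $\phi_r\star\phi_r\ge cr^{-d}\one_{|x|\le2r}$. The second follows from a tiling by cubes of diameter $r$ and Cauchy--Schwarz. Also, $\|\nu_r\|_{L^2}$ decreases in $r$. For $0<\eta\le1$ define
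\[
\ms(\eta)=\|f_\eta\|_{H^{-\alpha}}^2+\iint_{0<|x-x'|\le\eta}\frac{\rho^N(dx)\rho^N(dx')}{|x-x'|^s},\qquad
\mq(\eta)=\eta^{2\alpha}\|\rho_\eta^N\|_{L^2}^2.
\]

Below, $r$ runs over the numbers $2^j\eta\le2$ with $j\ge0$. Put $b_r=-\int_0^{r^2}\nabla\phi_{\sqrt\tau}\,d\tau$, so that $\|b_r\|_{L^1}=Cr$ and $f-f_r=\nabla\cdot(f\star b_r)$. Let $J_r=f\star(b_r-b_\eta)$. Both $r^{-2}|\hat J_r|^2$ and, for $r\ge2\eta$, $|\hat f_r|^2$ are bounded by $C\min\{1,(r|k|)^{-2}\}|\hat f_\eta|^2$. As $0<\alpha<1$, summation gives
\begin{equation}\label{LP}
\sum_{r\ge2\eta}r^{2\alpha}\|f_r\|_{L^2}^2+\sum_{r\ge\eta}r^{2\alpha-2}\|J_r\|_{L^2}^2\le C\|f_\eta\|_{H^{-\alpha}}^2.
\end{equation}

\medskip
{\bf Step A.-} \emph{The commutator.} A smooth dyadic partition in $|x-x'|$ gives $G=G^0+\sum_rG^r$. Here $G^0$ is supported in $|x-x'|\le\eta$ and contributes at most $C(\ms(\eta)+\eta^{2\alpha})$ to $|\mk|$. The kernel $G^r$ is supported in $r/2\le|x-x'|\le2r$, and
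\[
|G^r|+r|\nabla_xG^r|+r|\nabla_{x'}G^r|+r^2|\nabla_x\nabla_{x'}G^r|\le Cr^{-s}.
\]
These bounds involve only one derivative of $u$. Insert $f=f_r+\nabla\cdot(J_r+f\star b_\eta)$ in both variables and integrate by parts. Then \eqref{pairs}, applied to $\nu=|f_r|+r^{-1}|J_r|+r^{-1}(\rho^N+\rho)\star|b_\eta|$, gives
\[
\Big|\iint G^rf(dx)f(dx')\Big|\le Cr^{2\alpha}\Big(\|f_r\|_{L^2}^2+r^{-2}\|J_r\|_{L^2}^2+\frac{\eta^2}{r^2}\big(\|\rho^N_\eta\|_{L^2}^2+1\big)\Big).
\]
We sum with \eqref{LP}, using $\|f_\eta\|_{L^2}\le\|\rho^N_\eta\|_{L^2}+C$ for $r=\eta$, and get
\begin{equation}\label{Kup}
|\mk|\le C\big(\ms(\eta)+\mq(\eta)+\eta^{2\alpha}\big).
\end{equation}

\medskip
{\bf Step B.-} \emph{The energy.} Let $g^\eta=g\star\phi_\eta\star\phi_\eta$. By \eqref{order}, $|g^\eta|\le C\eta^{-s}$ everywhere, and $|g-g^\eta|\le C\eta^2|x|^{-s-2}$ for $|x|\ge\eta$. Since $s+2>d$, we have $\|g-g^\eta\|_{L^1}\le C\eta^{2\alpha}$. Write
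\[
2\mf=(2\pi)^{-d}\int\hat g\,|\hat f_\eta|^2\,dk-\frac{g^\eta(0)}N+\iint_{x\ne x'}(g-g^\eta)(x-x')f(dx)f(dx').
\]
The first term is at least $c\|f_\eta\|_{H^{-\alpha}}^2-CP^2$, by (H3) and $|\hat f(k)|\le C(1+|k|)P$. The second is at least $-C\mq(\eta)$ by \eqref{pairs}.

In the third term, the parts involving $\rho$ are $O(\eta^{2\alpha})$. For pairs of particles at distance at most $\eta$ we use $g-g^\eta\ge A^{-1}|x|^{-s}-C\eta^{-s}$ and \eqref{pairs}. The remaining pairs contribute at most $C\sum_{j\ge0}\eta^2(2^j\eta)^{d-s-2}\|\rho^N_\eta\|_{L^2}^2\le C\mq(\eta)$ in absolute value. Altogether,
\begin{equation}\label{Flow}
2\mf\ge c\,\ms(\eta)-C\big(\mq(\eta)+\eta^{2\alpha}+P^2\big).
\end{equation}

\medskip
{\bf Step C.-} \emph{Choice of the scale.} Among $\eta_j=2^{-j}N^{-1/d}$, $1\le j\le m$, let $\eta$ minimize $\mq$. By \eqref{LP}, $\sum_{\eta_j>\eta}\mq(\eta_j)\le C(\ms(\eta)+\en)$. By \eqref{pairs},
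\[
\sum_{\eta_j\le\eta}\mq(\eta_j)\le C\sum_{\eta_j\le\eta}\eta_j^{-s}\Big(\frac1N+\rho^N\otimes\rho^N(0<|x-x'|\le\eta_j)\Big)\le C\big(2^{ms}\en+\ms(\eta)\big).
\]
Hence $m\mq(\eta)\le C(\ms(\eta)+2^{ms}\en)$, with $C$ independent of $m$. For a large fixed $m$, \eqref{Flow} becomes $2\mf\ge\frac c2\ms(\eta)-C(P^2+\en)$. Together with \eqref{Kup}, this gives \eqref{keyb}.
\end{proof}

\section{Small inertia limit: arbitrary positive damping}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm3}]
Proposition \ref{key}, as well as \eqref{dP}, \eqref{dF}, \eqref{R} and \eqref{H}, remains valid. Since $B=0$,
\[
\e\dot w=-E+R-\e(\pa_tu+u\cdot\nabla u)(y)-\e(\dot y-u(y))\cdot\nabla u(y).
\]
Therefore
\[
\dot H\le-\gamma\|w\|^2+C\|w\|(P+\e)+CH\le-\frac\gamma2\|w\|^2+CH+C\e^2.
\]
We conclude by Gr\"onwall's lemma and $\|w-\tilde w\|\le CP$.
\end{proof}

\section{Instability mechanisms: necessity of the conditions}\label{sec4}

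In this section $W=g$, $\gamma=0$ and $V=\psi=0$. The system \eqref{euler} may be ill-posed in Sobolev spaces, so we work with analytic solutions. Let $\ma_r$ be the Banach algebra of functions $\int e^{ik\cdot x}\nu(dk)$ with finite norm $\int e^{r|k|}|\nu|(dk)$.

\begin{lemma}\label{CK}
There are $T_0\in(0,1]$ and $M$ with the following properties. For $\|\rho_0\|_{\ma_2}+\|u_0\|_{\ma_2}<10$, the system \eqref{euler} has a solution in $C^1([0,T_0];\ma_1)$ which depends holomorphically on the data. If $\rho_0$ is a probability density and $u_0$ is real, it is a classical solution with bound $M$, and $|\pa_tu|\le M$.
\end{lemma}

\begin{proof}
Since $\hat g$ is bounded, the polynomial map $(\rho,u)\mapsto(\nabla\cdot(\rho u),u\cdot\nabla u+\nabla g\star\rho)$ is Lipschitz from bounded sets of $\ma_r$ to $\ma_{r'}$, $r'<r\le2$, with constant $C/(r-r')$. Under this condition, the abstract Cauchy--Kovalevskaya theorem \cite{Ni} gives a solution on a uniform time interval, with uniform bounds, as the uniform limit of the Picard iterates. The iterates are polynomial in the data, so the limit is holomorphic. Finally, $\rho$ is transported by the flow of $u$.
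\end{proof}

From now on we use \eqref{stable} with this $M$, and we denote its constant by $C_*\ge1$.

\subsection{Deep potential wells}

\begin{proposition}\label{N1}
A stable $g$ is bounded from below.
\end{proposition}

\begin{proof}
Fix $N$ and a solution from Lemma \ref{CK}. Put two particles at $\pm z/2$, and the others at rest and out of range of all interactions. Then $\ddot z=-\frac2N\nabla g(z)$. On orbits of zero energy, $|\dot z|^2=-\frac4Ng(z)$, so both $\me$ and $|\mf|$ are asymptotic to $|g(z)|/N^2$ as $g(z)\to-\infty$. Let $\Theta=4C_*$. For $K_0$ large, \eqref{stable} implies:
\begin{itemize}
\item[$(*)$] if $K\ge K_0$, no orbit of zero energy goes from $\{g=-K\}$ to $\{g\le-\Theta K\}$ in time at most $T_0$.
\end{itemize}
By the Maupertuis principle, a curve in $\{g\le-K\}$ which locally minimizes the Jacobi length $\int\sqrt{-g}\,|dz|$ is such an orbit, in either direction. Its duration is at most $\sqrt N/(2K)$ times its Jacobi length.

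Let $\tilde g=\max\{-g,K_0\}$ and fix an integer $p>2\pi\sqrt\Theta$. We claim that, if $K_0$ is large,
\begin{equation}\label{harnack}
\max_{|x|=r}\tilde g\le\Theta^p\min_{|x|=r}\tilde g\qquad\mbox{for }0<r\le1.
\end{equation}
If not, follow an arc of length at most $\pi r$ from the minimum to the maximum, and mark the first points at which $\tilde g$ reaches $\Theta^j$ times its minimum, $0\le j\le p$. We find $K\ge K_0$ and a subarc of length at most $\pi r/p$ which joins $\{\tilde g=K\}$ to a point $z_*$ with $g(z_*)=-\Theta K$, and on which $\tilde g\le\Theta K$. So the Jacobi distance from $z_*$ to $\{g\ge-K\}$ is less than $\sqrt K\,r/2$. Almost minimizing curves, stopped when they reach that set, stay within distance $r/2$ of $z_*$ and thus away from the origin. A minimizer therefore exists. Its duration is at most $\sqrt{N/K_0}$, which contradicts $(*)$ for large $K_0$.

Suppose now that $g$ is unbounded from below. By \eqref{harnack}, there is a largest $r\in(0,1)$ with $\min_{|x|=r}\tilde g\ge\Theta K_0$, and $\tilde g\le\Theta^{p+1}K_0$ on $\{|x|\ge r\}$. In this region take a curve of least Jacobi length from $\{|x|=r\}$ to $\{g\ge-K_0\}$. It meets the sphere only at its starting point, so it is an orbit. Its Jacobi length is at most $(\Theta^{p+1}K_0)^{1/2}$, and so its duration is $O(K_0^{-1/2})$. This again contradicts $(*)$.
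\end{proof}

\subsection{Rigid chains of particles}
The next construction uses collinear homographic motions, as in the work of Moulton \cite{Mo} on the gravitational problem.

\begin{lemma}\label{chain}
Let $s\ge1$. Set $c_n=n^{s-1}$ if $s>1$ and $c_n=\log n$ if $s=1$. For large $n$ there are distinct $q_1,\dots,q_n\in\R$ such that, with $L^2=\frac1n\sum_iq_i^2$,
\[
q_i=\sum_{j\ne i}\frac{\operatorname{sgn}q_{ij}}{|q_{ij}|^{s+1}},\qquad L^{s+2}\ge c\,nc_n,\qquad\max_i|q_i|\le CL.
\]
The constants $c,C>0$ depend only on $s$.
\end{lemma}

\begin{proof}
Minimize $\frac12\sum_iq_i^2+\frac1s\sum_{i<j}|q_{ij}|^{-s}$. The first identity is the Euler--Lagrange equation, and it implies $nL^2=\sum_{i<j}|q_{ij}|^{-s}$. At least $3n/4$ points lie in $[-2L,2L]$, and we list these in increasing order. For each $p\le n/4$ there are at least $n/2$ differences $q_{i+p}-q_i$ among them, with sum at most $4Lp$. By Jensen's inequality,
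\[
nL^2\ge\sum_{p\le n/4}\frac n2\Big(\frac{8Lp}n\Big)^{-s}\ge c\,n^2c_nL^{-s}.
\]
Next, the points $z\in[-L,L]$ at distance at least $L/(2n)$ from every $q_j$ form a set of measure at least $L$. The mean of $\sum_j|z-q_j|^{-s}$ over this set is at most $Cnc_nL^{-s}\le CL^2$. Moving $q_i$ to such a point cannot lower the energy. Hence $q_i^2\le CL^2$.
\end{proof}

\begin{proposition}\label{N2}
A homogeneous singularity with $s\ge1$ and $\min\Omega=0$ is not stable.
\end{proposition}

\begin{proof}
The set $\mathcal Z=\{g_0=0\}\cup\{0\}$ is a closed union of lines, different from $\{0\}$ and from $\R^d$. Choose a point outside $\mathcal Z$ which is not orthogonal to $\mathcal Z$. A nearest point $e\in\mathcal Z$ is then nonzero. After a dilation, we obtain orthonormal vectors $e,e'$ and $r_0>0$ such that
\begin{equation}\label{ball}
g_0(e)=0,\qquad g_0(x)>0\quad\mbox{for }|x-e-r_0e'|<r_0.
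\end{equation}

Let $l>0$ be small, let $J$ be an integer, and take $N=nJ$. Dilate the points of Lemma \ref{chain} so that $\max|q_i|=l$. Then $\frac1n\sum q_i^2\ge cl^2$ and
\[
\frac1N\sum_{j\ne i}\frac{\operatorname{sgn}q_{ij}}{|q_{ij}|^{s+1}}=\lambda q_i,\qquad\lambda\ge\frac{c\,c_n}{Jl^{s+2}}\longrightarrow\infty\quad\mbox{as }n\to\infty.
\]
Let $b$ solve $\ddot b=-\lambda\nabla g_0(b)$ with $b(0)=e$ and $\dot b(0)=e'$. Then
\begin{equation}\label{eb}
|\dot b|^2+2\lambda g_0(b)=1,
\end{equation}
so $\frac12\le|b|\le\frac32$ for $0\le t\le\frac12$. For $l\le1/6$, the $N$ points
\[
x_{i,p}(t)=q_ib(t)+3pe',\qquad1\le i\le n,\quad1\le p\le J,
\]
solve \eqref{par} exactly on this interval. Indeed, different chains do not interact, and within a chain $\nabla g(q_{ij}b)=\operatorname{sgn}(q_{ij})|q_{ij}|^{-s-1}\nabla g_0(b)$.

Take $u_0=\sin(e\cdot x)e'$ and $\rho_0=\rho_0^N\star\phi_{l^2}$. Uniformly in $n$,
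\[
\|\rho_0\|_{\ma_2}\le C\int e^{2|k|-l^4|k|^2}\Big|\frac1J\sum_{p=1}^Je^{-3ipk\cdot e'}\Big|\,dk\longrightarrow0\quad\mbox{as }J\to\infty.
\]
Fix $J$ so that this norm is at most $l^4$, and let $(\rho,u)$ be given by Lemma \ref{CK}. We have $\me(0)\le l^6$ and $d_2^2(\rho_0^N,\rho_0)\le Cl^4$. The initial interaction energy of the particles vanishes, so $|\mf(0)|\le2\|g\|_{L^1}\|\rho_0\|_{L^\infty}$. Thus $\md(0)\le Cl^4$.

Let $\tau=l^2$, which we may assume is at most $\min\{r_0,T_0\}$. If $|\dot b-e'|<\frac12$ on $[0,\tau]$, then $|b(\tau)-e-\tau e'|\le\tau/2$. On this closed ball $g_0$ has a positive minimum, by \eqref{ball}, and this contradicts \eqref{eb} for large $n$. So $|\dot b-e'|\ge\frac12$ at some time $t_N\le\tau$. At that time
\[
|v_{i,p}-q_ie'|\ge|q_i|/2,\qquad |u(x_{i,p})-q_ie'|\le Cl^2.
\]
Hence $\me(t_N)\ge cl^2$ for small $l$. Letting $n\to\infty$ in \eqref{stable} gives $cl^2\le Cl^4$, with constants independent of $l$. This is false for small $l$.
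\end{proof}

\subsection{Degenerate Fourier modes}
For $0<s<d$, the function $\hat g_0$ is real, even, smooth away from the origin and homogeneous of degree $s-d$. The difference $\hat g-\hat g_0$ decays rapidly at infinity, together with its derivatives.

\begin{proposition}\label{N3}
A stable homogeneous singularity with $s>d-2$ satisfies $\hat g_0>0$ on $\R^d\setminus\{0\}$.
\end{proposition}

\begin{proof}
By Proposition \ref{N1}, $\Omega\ge0$. Testing against a Gaussian shows that $\hat g_0$ is positive somewhere. Suppose that it is not positive everywhere. As the sphere is connected, the zero set of $\hat g_0$ in it has a boundary point $n_0$. Hence there are a unit vector $e\perp n_0$ and $t_1\in(0,T_0)$ with
\[
\hat g_0(n_0)=0,\qquad\hat g_0(n_0+t_1e)\ne0.
\]
Let $(\rho,u)$ be the solution of Lemma \ref{CK} with
\[
\rho_0=\bar\rho\,e^{-|x|^2/R^2},\qquad\bar\rho=(\pi R^2)^{-d/2},\qquad u_0=-\sin(e\cdot x)n_0,
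\]
for large $R$. Note that $\rho_0\to0$ in $\ma_2$ as $R\to\infty$, and that $(0,u_0)$ is stationary. So $u\to u_0$ in $C([0,T_0];\ma_1)$. Since $\nabla\cdot u_0=0$, it follows that
\begin{equation}\label{bg}
\rho/\bar\rho\to1,\qquad n_0\cdot\Phi_t^{-1}(x)\to n_0\cdot x+t\sin(e\cdot x)\qquad\mbox{in }C^\infty_{loc},\mbox{ uniformly in }t.
\end{equation}

\medskip
{\bf Step A.-} \emph{Stability of the linearized system.} Let $(\rho',u')$ be another classical solution from Lemma \ref{CK}. Sample $x_i$ independently from $\rho_0'$ and put $v_i=u_0'(x_i)$. By the strong law for $U$-statistics, almost surely $\md(0)\to0$ relative to $(\rho',u')$, while $2\mf(0)\to\int(\rho_0'-\rho_0)\,g\star(\rho_0'-\rho_0)$ relative to $(\rho,u)$. By Lemma \ref{ae}, an arbitrarily small change of the data gives global particle solutions. We apply \eqref{stable} first to $(\rho',u')$ and then to $(\rho,u)$, and let $N\to\infty$. This gives
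\begin{equation}\label{two}
\int\rho'|u'-u|^2(t)\le C\Big(\int\rho_0'|u_0'-u_0|^2+d_2^2(\rho_0',\rho_0)+\int|\hat g||\hat\rho_0'-\hat\rho_0|^2\Big).
\end{equation}

Let $\xi_0,\xi_1$ be real vector fields with Fourier transforms in $C_c^\infty$. We take $(\rho_0',u_0')=(\rho_0,u_0)+\delta(r_0,w_0)$, where
\[
r_0=-\nabla\cdot(\rho_0\xi_0),\qquad w_0=\xi_1-\xi_0\cdot\nabla u_0.
\]
For small $\delta$ we have $|\delta r_0|\le\rho_0/2$, and the Benamou--Brenier formula gives $d_2^2(\rho_0',\rho_0)\le2\delta^2\int\rho_0|\xi_0|^2$. With $D_t=\pa_t+u\cdot\nabla$, the derivative $(r,w)$ of the solution at $\delta=0$ satisfies
\[
\pa_tr+\nabla\cdot(ru+\rho w)=0,\qquad D_tw+w\cdot\nabla u=-\nabla g\star r.
\]
Define $\xi$ by $D_t\xi=\xi\cdot\nabla u+w$ and $\xi(0)=\xi_0$. Then $r=-\nabla\cdot(\rho\xi)$, since both sides solve the same transport equation. Differentiating once more, we find
\[
D_t^2\xi=-\mathcal L\xi,\qquad\mathcal L\xi:=(g\star\nabla^2\rho)\xi-\nabla\nabla\cdot\big(g\star(\rho\xi)\big).
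\]
The operator $\mathcal L$ is symmetric with respect to $\rho\,dx$. Let $\Xi(t,a)=\xi(\Phi_t(a),t)$ for $a\in\R^d$. Divide \eqref{two} by $\delta^2$, let $\delta\to0$, and apply Gr\"onwall's lemma to the equation defining $\xi$. We obtain
\begin{equation}\label{lin}
\int\rho_0\big(|\Xi|^2+|\pa_t\Xi|^2\big)(t)\le C\Big(\int\rho_0(|\xi_0|^2+|\xi_1|^2)+\int|\hat g||\hat r_0|^2\Big),
\end{equation}
where $C$ depends only on $d$, $C_*$ and $M$. By linearity, \eqref{lin} extends to complex data.

\medskip
{\bf Step B.-} \emph{High frequencies.} Fix $\Lambda>0$ and define $\lambda$ by $\bar\rho\lambda^{s-d+2}=\Lambda$. Since $s>d-2$, we have $\lambda\to\infty$ as $R\to\infty$. Take $\xi_j=e^{i\lambda n_0\cdot x}Z_j$, with fixed $\hat Z_0,\hat Z_1\in C_c^\infty$. By dominated convergence,
\[
\limsup_{R\to\infty}\ \bar\rho^{-1}\int|\hat g||\hat r_0|^2\le C\Lambda|\hat g_0(n_0)|\,\|Z_0\|_{L^2}^2=0.
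\]
By \eqref{lin}, a subsequence of $Z^R=e^{-i\lambda n_0\cdot a}\Xi$ converges weakly-$*$ in $\W^{1,\infty}(0,T_0;L^2_{loc})$. Its limit $Z$ satisfies
\begin{equation}\label{Z}
\|Z(t)\|_{L^2}+\|\pa_tZ(t)\|_{L^2}\le C(\|Z_0\|_{L^2}+\|Z_1\|_{L^2}),
\end{equation}
with $C$ independent of $\Lambda$.

Let $\varphi\in C_c^\infty(\R^d;\R^d)$ and $\tilde\varphi=(e^{-i\lambda n_0\cdot a}\varphi)\circ\Phi_t^{-1}$. The first term of $\mathcal L\tilde\varphi$ is $O(\bar\rho)$. The second is the multiplier $\hat g(k)k\otimes k$, a symbol of order $s-d+2$, applied to $\rho\tilde\varphi$. The standard expansion of a pseudodifferential operator on an oscillating function with nonstationary phase, together with \eqref{bg}, gives
\[
(\mathcal L\tilde\varphi)\circ\Phi_t=e^{-i\lambda n_0\cdot a}\Lambda\hat g_0(n)(n\cdot\varphi)n+o(1),\qquad n=n(t,a):=n_0+t\cos(e\cdot a)e.
\]
The error is uniform and supported in a fixed compact set. By symmetry of $\mathcal L$,
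\[
\frac{d^2}{dt^2}\int\frac{\rho_0}{\bar\rho}Z^R\cdot\varphi\,da=-\Lambda\int\hat g_0(n)(n\cdot Z^R)(n\cdot\varphi)\,da+o(1).
\]
Hence, for almost every $a$, the limit solves the ordinary differential equation
\begin{equation}\label{ode}
\ddot Z=-\Lambda\hat g_0(n)(n\cdot Z)n,\qquad(Z,\dot Z)(0)=(Z_0,Z_1).
\end{equation}
Its fundamental matrix $\Psi(t,a)$ is continuous, and our data are dense in $L^2$. Thus \eqref{Z} gives $|\Psi(t,a)|\le C$ for all $t\le T_0$, all $a$ and all $\Lambda$.

\medskip
{\bf Step C.-} \emph{Contradiction.} Take $a=0$. Let $I$ be an interval around $t_1$ on which $\hat g_0(n)$ has a fixed sign and is bounded away from zero. Real solutions of \eqref{ode} satisfy
\[
\Lambda\int_I\hat g_0(n)(n\cdot Z)^2\,dt=\int_I|\dot Z|^2\,dt-\big[Z\cdot\dot Z\big]_{\pa I}.
\]
Summing over the columns of $\Psi$ gives $\int_I|\Psi^{T}(n,0)|^2\,dt\le C/\Lambda$, where $(n,0)\in\R^{2d}$. On the other hand, $\det\Psi=1$, so $\Psi^{-1}$ is also bounded uniformly in $\Lambda$. Thus $|\Psi^{T}(n,0)|\ge c>0$, which is a contradiction as $\Lambda\to\infty$.
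\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Necessity follows from Propositions \ref{N1}, \ref{N2} and \ref{N3}. For sufficiency we check the hypotheses of Theorem \ref{thm1}. Note that \eqref{order} remains true if $s$ is increased.

If $d\ge3$, $s<1$ and $g$ is bounded from below, then (H1) holds with order and $\kappa$ both equal to $\max\{s,\frac12\}$. This proves (a), and (b) in that range.

For the rest of (b), suppose that (i)--(iii) hold. If $d=2$ and $s\le0$, then $g=c_0\log_+(1/|x|)+O(1)$ for some $c_0\ge0$, so (H2) holds with order $0$. If $1\le s\le d-2$, then $\Omega>0$ gives (H1). If $s>d-2$, then (H3) follows from $\hat g_0>0$ and $\Omega>0$. The last condition is (ii) unless $d=2$ and $0<s<1$. In that case it follows from (iii) by Fourier inversion:
\[
g_0(x)=c_s\int_{\mathbb S^1}|x\cdot\omega|^{-s}\hat g_0(\omega)\,d\omega,\qquad c_s>0.
\]
This completes the proof. \qed

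\appendix
\section{Global solutions of the particle system}\label{app}

\begin{lemma}\label{ae}
If $g$ is bounded from below, then \eqref{par} has a unique global solution for Lebesgue almost every initial datum.
\end{lemma}

\begin{proof}
Fix $N$, $\e$, $T$ and a compact set of data without collisions. The quantity
\[
\frac\e2\sum_i|v_i|^2+\sum_i|x_i|^2+\frac1{2N}\sum_{i\ne j}\big(g(x_{ij})-\inf g\big)+1
\]
grows at most exponentially. So positions and speeds are bounded by some $R$ on $[0,T]$, as long as the solution exists. If it ceases to exist by time $T$, then $\min_{i\ne j}|x_{ij}|\to0$. For small $r$, it then spends a time at least $r/(2R)$ in the set
\[
\big\{|x_i|,|v_i|\le R\ \mbox{for all }i,\ \ \min_{i\ne j}|x_{ij}|\le r\big\},
\]
which has measure $O(r^d)$. The vector field of \eqref{par} has bounded divergence. By Fubini's theorem, the corresponding data have measure $O(r^{d-1})$. Since $d\ge2$, this tends to zero with $r$.
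\end{proof}

\end{document}
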